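\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}
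\newcommand{\ot}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\Tr}{Tr}

\title[Amenable subalgebras and generating groups]{On the amenable subalgebras normalized by a generating group of unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a tracial von Neumann algebra and let $G$ be any group of unitaries generating $M$. We prove that $M$ has a largest amenable $G$-invariant subalgebra. For a group von Neumann algebra with its canonical unitaries, this is a theorem of Amrutam, Hartman and Oppelmayer. The statement fails for semifinite algebras and for non-generating groups. Under additional hypotheses, we show that amenable invariant random subalgebras lie in this subalgebra. These hypotheses cover invariant random subrelations of all probability measure preserving actions, free or not.
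\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Two amenable normal subgroups of a group $\Gamma$ generate an amenable subgroup. As a result, $\Gamma$ has a largest amenable normal subgroup, its amenable radical $\Rad(\Gamma)$. The usual proof passes to a quotient group, a step which has no evident counterpart for subalgebras of a von Neumann algebra.

Amrutam, Hartman and Oppelmayer \cite[Theorem~A]{AHO} nevertheless proved that, for countable $\Gamma$, every amenable $\Gamma$-invariant subalgebra of $L(\Gamma)$ lies in $L(\Rad(\Gamma))$. Their argument rests on Furman's description of $\Rad(\Gamma)$ in terms of the Furstenberg boundary \cite{Fur}. Zhou \cite{Zhou} extended the result to intermediate subalgebras $Q\subseteq A\subseteq Q\rtimes\Gamma$, where $Q$ is amenable and tracial. In an appendix to that paper, Amrutam and Jiang removed the condition $Q\subseteq A$. More recent work treats confined subalgebras of $L(\Gamma)$ \cite{AJ}, invariant subalgebras of crossed products \cite{ADJS}, and invariant random subalgebras for several classes of groups \cite{AGHJ}.

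All of these results concern algebras whose elements have Fourier expansions over $\Gamma$. One can also study the subalgebras of a general tracial algebra that are normalized by a given group of unitaries, as proposed in \cite[Section~4]{JL}. Then the unitaries need not be orthogonal, or even linearly independent, and there is no evident candidate for a radical. Our first main result says that the radical exists all the same.

\begin{thmx}\label{thm:A}
Let $(M,\tau)$ be a tracial von Neumann algebra and let $G\le\cU(M)$ be a subgroup with $G''=M$. Then $M$ has an amenable $G$-invariant von Neumann subalgebra $\Rad_G(M)$ which contains every amenable $G$-invariant von Neumann subalgebra of $M$.
\end{thmx}

No countability, separability or factoriality is assumed. For instance, two Cartan subalgebras generate an amenable algebra as soon as the unitaries normalizing both of them generate $M$. The theorem is false for type $\mathrm{II}_\infty$ factors (Example~\ref{ex:infinite}), and it is false if $G''$ is only an irreducible subfactor of $M$ (Example~\ref{ex:generation}). Because of the latter, the crossed product theorem of Amrutam and Jiang, in which $\Gamma$ does not generate, is not a special case of Theorem~\ref{thm:A}.

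The proof uses no boundary. To an amenable invariant subalgebra $A$ we attach a $G$-equivariant completely positive map of $\BB(L^2(M))$ with range in $A'$. We then show that a state which extends $\tau$ and is invariant under an average of such maps is a hypertrace for all the subalgebras involved. The idea behind this step comes from quantum information theory, where a channel that preserves a family of states can extract only classical information from it. See Petz \cite{Petz} and Koashi--Imoto \cite{KI}, and see Marvian--Spekkens \cite{MS} and Lostaglio--M\"uller \cite{LM} for covariant channels. In particular, the Hilbert space in Proposition~\ref{prop:key} is the one underlying the quantum Fisher information. Our maps and states are not normal, and we give a direct proof.

\subsection{Invariant random subalgebras}
Suppose now that $M$ has separable predual, and let $\SA(M)$ be the space of its von Neumann subalgebras with the Effros--Mar\'echal topology. The following notion is from \cite{AHO}.

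\begin{definition}
An \emph{invariant random subalgebra} (IRA) of $(M,G)$ is a Borel probability measure $\mu$ on $\SA(M)$ which is invariant under conjugation by $G$. It is \emph{amenable} if $\mu$-almost every subalgebra is amenable.
\end{definition}

Bader, Duchesne and L\'ecureux \cite{BDL} showed that amenable invariant random subgroups lie in the amenable radical, and \cite[Theorem~B]{AHO} is the corresponding statement for IRAs of $L(\Gamma)$. Our second main result extends it beyond group algebras.

\begin{thmx}\label{thm:B}
Let $M$ and $G$ be as in Theorem~\ref{thm:A}, with $M$ of separable predual, and let $\mu$ be an amenable IRA of $(M,G)$. Assume one of the following.
\begin{enumerate}
\item[(i)] There is a von Neumann subalgebra $Q\subseteq M$ such that $Q'\cap M$ is amenable and $Q\subseteq A$ for $\mu$-almost every $A$.
\item[(ii)] $G$ is countable and the orbit equivalence relation of the action $G\curvearrowright(\SA(M),\mu)$ is hyperfinite.
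\item[(iii)] $M=L(\Gamma)$ and $G=\lambda(\Gamma)$ for a countable group $\Gamma$.
\end{enumerate}
Then $A\subseteq\Rad_G(M)$ for $\mu$-almost every $A$. In case \textup{(iii)}, moreover, $\Rad_G(M)=L(\Rad(\Gamma))$.
\end{thmx}

Case (iii) consists of the two main theorems of \cite{AHO}, and only its proof is new. Unlike Theorem~\ref{thm:A}, Theorem~\ref{thm:B} may not be optimal: we do not know whether $A\subseteq\Rad_G(M)$ holds almost surely without any of (i)--(iii).

Case (i) applies whenever the random subalgebra contains a fixed maximal abelian subalgebra. This has the following consequence in ergodic theory.

\begin{corx}\label{cor:C}
Let $\Gamma\curvearrowright(X,\nu)$ be a probability measure preserving action of a countable group on a standard probability space, not necessarily free. For $H\le\Gamma$, let $\cR_H$ be the orbit equivalence relation of $H$.
\begin{enumerate}
\item Up to null sets, $\cR_\Gamma$ has a largest $\Gamma$-invariant hyperfinite subrelation. It contains almost every member of each $\Gamma$-invariant random hyperfinite subrelation of $\cR_\Gamma$.
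\item There is a largest normal subgroup $N\trianglelefteq\Gamma$ for which $\cR_N$ is hyperfinite. If $H$ is an invariant random subgroup of $\Gamma$ and $\cR_H$ is almost surely hyperfinite, then $H\le N$ almost surely.
\end{enumerate}
\end{corx}

For free actions, (1) is due to Zhou \cite{Zhou}, and (2) is the theorem of \cite{BDL} for countable groups.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and contains two lemmas on completely positive maps. In Section~\ref{sec:radical} we prove Theorem~\ref{thm:A}, characterize $\Rad_G(M)$, and give the two counterexamples. Section~\ref{sec:IRA} begins with a criterion for an equivariant Markov map to take values in $\Rad_G(M)$, and continues with the proofs of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\tau$ is a faithful normal tracial state on $M$, and a subalgebra is a unital von Neumann subalgebra. We write $\hat x$ for the image of $x\in M$ in $L^2(M)$, $J$ for the conjugation $\hat x\mapsto\widehat{x^*}$, and
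\[
\cB=\BB(L^2(M))\supseteq M.
\]
Inner products are linear in the first variable. For a subalgebra $A$, the trace-preserving conditional expectation onto $A$ is $\E_A$, and the projection onto $L^2(A)$ is $e_A$. The basic construction $\langle M,e_A\rangle=(JAJ)'$ carries a faithful normal semifinite trace $\Tr$ with $\Tr(e_A)=1$. We refer to \cite{AP} for this material.

The group $G\le\cU(M)$ always satisfies $G''=M$, except in Example~\ref{ex:generation}. Its linear span is then dense in $M$, both strongly and for $\|\cdot\|_2$. A subalgebra $A$ is \emph{$G$-invariant} if $gAg^*=A$ for all $g\in G$.

\subsection{Amenable von Neumann algebras}
We abbreviate ``unital completely positive'' to ucp. A von Neumann algebra $A$ is \emph{amenable} if it is injective, that is, if ucp maps into $A$ extend from any operator system to any larger one. We use the following standard facts \cite{Connes,AP}. The commutant of an amenable algebra is amenable. A subalgebra of an amenable tracial algebra is amenable. A subalgebra $A\subseteq M$ is amenable if and only if it has a \emph{hypertrace}, meaning a state $\varphi$ on $\cB$ with $\varphi|_A=\tau|_A$ and $\varphi(aT)=\varphi(Ta)$ for all $a\in A$ and $T\in\cB$.

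Let $S_\tau$ be the weak$^*$-compact convex set of states on $\cB$ which restrict to $\tau$ on $M$. For $\varphi\in S_\tau$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\varphi(xT)|\le\|x\|_2\,\varphi(T^*T)^{1/2},\qquad
|\varphi(Tx)|\le\|x\|_2\,\varphi(TT^*)^{1/2}
\end{equation}
for $x\in M$ and $T\in\cB$. Hence
\[
M_\varphi=\{a\in M:\ \varphi(aT)=\varphi(Ta)\text{ for all }T\in\cB\}
\]
is a $\|\cdot\|_2$-closed unital $*$-subalgebra of $M$, and so a von Neumann subalgebra. It is amenable, because $\varphi$ is a hypertrace for it.

\subsection{The space of subalgebras}
If $M$ has separable predual, then $\SA(M)$ is a Polish space. In it, $A_n\to A$ if and only if $\|\E_{A_n}(x)-\E_A(x)\|_2\to0$ for all $x\in M$ \cite[Corollary~2.12]{HW}. Its Borel structure is therefore generated by the functions $A\mapsto\tau(\E_A(x)y)$ with $x,y\in M$.

\subsection{Completely positive maps}
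Completely positive maps are not assumed to be normal. For a ucp map $\Theta\colon\cB\to\cB$ and $S\in\cB$, put
\[
D(S)=\Theta(S^*S)-\Theta(S)^*\Theta(S).
\]
The Kadison--Schwarz inequality says that $D(S)\ge0$.

\begin{lemma}\label{lem:defect}
Let $\Theta\colon\cB\to\cB$ be ucp and let $S,T\in\cB$.
\begin{enumerate}
\item For every state $\psi$ on $\cB$,
\[
\bigl|\psi\bigl(\Theta(S^*T)-\Theta(S)^*\Theta(T)\bigr)\bigr|\le\psi(D(S))^{1/2}\|T\|.
\]
\item If $\Theta'$ and $\Theta-\Theta'$ are completely positive, then the operator $X=\Theta'(S)-\Theta'(1)\Theta(S)$ satisfies $X^*X\le D(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta=V^*\pi(\cdot)V$ be the minimal Stinespring dilation, and put
\[
W_S=\pi(S)V-V\Theta(S)=(1-VV^*)\pi(S)V.
\]
Then $W_S^*W_T=\Theta(S^*T)-\Theta(S)^*\Theta(T)$ and $\|W_T\|\le\|T\|$. So (1) is an instance of the Cauchy--Schwarz inequality. For (2), Arveson's Radon--Nikodym theorem \cite[Theorem~1.4.2]{Arv} gives $b\in\pi(\cB)'$ with $0\le b\le1$ and $\Theta'=V^*b\pi(\cdot)V$. Thus $X=V^*bW_S$, and $X^*X\le W_S^*W_S=D(S)$.
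\end{proof}

The next definition and lemma are needed only in Section~\ref{sec:IRA}.

\begin{definition}
Let $N$ be a tracial von Neumann algebra. A ucp map $\sigma\colon N\to M$ is \emph{extendable} if it extends to a ucp map $\BB(L^2(N))\to M$.
\end{definition}

A ucp map with values in an amenable subalgebra of $M$ is extendable, by injectivity.

\begin{lemma}\label{lem:extend}
Let $\cK$ be a Hilbert $N$-$M$-bimodule, and let $\xi\in\cK$ be a vector such that $N\xi M$ spans a dense subspace. Suppose that $\langle n\xi y,\xi\rangle=\tau(\sigma(n)y)$ for all $n\in N$ and $y\in M$, where $\sigma\colon N\to M$ is extendable. Then the left action of $N$ extends to an $N$-bimodular ucp map $\Psi\colon\BB(L^2(N))\to\BB(\cK)$ whose range commutes with the right action of $M$.
\end{lemma}

\begin{proof}
Let $\tilde\sigma$ be a ucp extension of $\sigma$. Let $\tilde\cK$ be the Hausdorff completion of the algebraic tensor product of $\BB(L^2(N))$ and $M$ for the form
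\[
\langle T\otimes y,T'\otimes y'\rangle=\tau\bigl(y'^*\tilde\sigma(T'^*T)y\bigr).
\]
It carries a left representation $\pi$ of $\BB(L^2(N))$ and a commuting right representation of $M$. The map $n\xi y\mapsto n\otimes y$ extends to an isometry $I\colon\cK\to\tilde\cK$ which intertwines the actions of $N$ and of $M$. Take $\Psi=I^*\pi(\cdot)I$.
\end{proof}

\section{The maximal amenable \texorpdfstring{$G$}{G}-invariant subalgebra}\label{sec:radical}

We will describe $\Rad_G(M)$ in terms of the following maps.

\begin{definition}
A \emph{$G$-channel} is a ucp map $\Theta\colon\cB\to\cB$ such that
\begin{enumerate}
\item $\Theta(gTg^*)=g\Theta(T)g^*$ for all $g\in G$ and $T\in\cB$;
\item $\Theta(M)\subseteq M$, and $\tau(\Theta(x))=\tau(x)$ for all $x\in M$.
\end{enumerate}
We say that $\Theta$ \emph{measures} an element $a\in M$ if there is a completely positive map $\Theta'\colon\cB\to\cB$ such that $\Theta-\Theta'$ is completely positive and $\Theta'(1)=a$.
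\end{definition}

For a $G$-channel $\Theta$ we write $\Theta_n=\frac1n\sum_{k=0}^{n-1}\Theta^k$. If $\varphi_0\in S_\tau$, then any weak$^*$ cluster point $\varphi$ of the sequence $(\varphi_0\circ\Theta_n)$ lies in $S_\tau$ and satisfies $\varphi\circ\Theta=\varphi$. So invariant states in $S_\tau$ always exist.

\begin{lemma}\label{lem:channel}
Let $A\subseteq M$ be an amenable $G$-invariant subalgebra. There is a $G$-channel $\Theta_A$ with range in $A'$. It measures every $a\in A$ with $0\le a\le1$.
\end{lemma}

\begin{proof}
The algebra $\langle M,e_A\rangle=(JAJ)'$ is amenable, so there is a conditional expectation $E\colon\cB\to\langle M,e_A\rangle$. It is $M$-bimodular and fixes $M$ pointwise.

Put $\mathcal Z=A'\cap\langle M,e_A\rangle$. For $g\in G$, the projection $ge_Ag^*$ lies in $\mathcal Z$, has trace $1$, and has $\hat g$ in its range. The vectors $\hat g$ span a dense subspace of $L^2(M)$, so the supremum of these projections is $1$. Hence $\Tr$ is semifinite on $\mathcal Z$, and there is a unique normal $\Tr$-preserving conditional expectation $F\colon\langle M,e_A\rangle\to\mathcal Z$ \cite[Proposition~V.2.36]{Tak}. By uniqueness,
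\[
F(uTu^*)=uF(T)u^*
\]
for every unitary $u\in M$ normalizing $A$. In particular this holds for $u\in G$, and $F(uTu^*)=F(T)$ for $u\in\cU(A)$.

For $x\in M$, the element $\E_{A'\cap M}(x)$ lies in the ultraweakly closed convex hull of $\{uxu^*:u\in\cU(A)\}$. As $F$ is normal,
\[
F(x)=F(\E_{A'\cap M}(x))=\E_{A'\cap M}(x).
\]
It follows that $\Theta_A=F\circ E$ is a $G$-channel with range in $A'$. For $a\in A$ with $0\le a\le1$, the maps $a\Theta_A(\cdot)$ and $(1-a)\Theta_A(\cdot)$ are completely positive, so $\Theta_A$ measures $a$.
\end{proof}

In the other direction, we show that measured elements centralize every invariant state in $S_\tau$. We first treat almost fixed operators.

\begin{lemma}\label{lem:almost}
Let $\Theta$ be a $G$-channel which measures $a\in M$, and let $\varphi\in S_\tau$ satisfy $\varphi\circ\Theta=\varphi$. Let $(S_n)$ be a bounded sequence in $\cB$ with $\|\Theta(S_n)-S_n\|\to0$. Then, for every $x\in M$,
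\begin{enumerate}
\item $\varphi([a,S_n]x)\to0$;
\item $\varphi(S_n[a,x])\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in G$, the state $\varphi_g=\varphi(g^*\cdot g)$ is $\Theta$-invariant, by equivariance of $\Theta$. Therefore
\begin{equation}\label{eq:defect}
\varphi_g(D(S_n))=\varphi_g\bigl(S_n^*S_n-\Theta(S_n)^*\Theta(S_n)\bigr)\longrightarrow0.
\end{equation}
The same holds with $S_n^*$ in place of $S_n$.

(1) Let $\Theta'$ witness that $\Theta$ measures $a$, and put
\[
X_n=\Theta'(S_n)-a\Theta(S_n),\qquad Y_n=\Theta'(S_n^*)-a\Theta(S_n^*).
\]
Since $a=a^*$, we have $[a,\Theta(S_n)]=Y_n^*-X_n$. For $g\in G$, Lemma~\ref{lem:defect}(2) gives
\begin{align*}
|\varphi(X_ng)|^2&\le\varphi(g^*X_n^*X_ng)\le\varphi_g(D(S_n)),\\
|\varphi(Y_n^*g)|^2&\le\varphi(Y_n^*Y_n)\le\varphi(D(S_n^*)).
\end{align*}
Both bounds tend to $0$ by \eqref{eq:defect}. This proves (1) for $x\in G$. The general case follows from linearity and \eqref{eq:CS}, because the span of $G$ is $\|\cdot\|_2$-dense in $M$.

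(2) Put $z=[a,x]$. The restriction $\Theta|_M$ extends to a contraction of $L^2(M)$. By the mean ergodic theorem, $\Theta_m(z)$ converges in $\|\cdot\|_2$ to the orthogonal projection $f$ of $z$ onto the fixed vectors. As $\|\Theta_m(z)\|\le\|z\|$, we have $f\in M$, and $\Theta(f^*)=f^*$. Part (1), applied to the constant sequence $f^*$, gives $\tau([a,f^*]x)=0$. Hence
\[
\|f\|_2^2=\tau(f^*[a,x])=-\tau([a,f^*]x)=0.
\]
That is, $\|\Theta_m(z)\|_2\to0$.

Now apply Lemma~\ref{lem:defect}(1) with $S=S_n^*$ and $\psi=\varphi$. By \eqref{eq:defect} and the invariance of $\varphi$, we get
\[
\varphi(S_nT)-\varphi(S_n\Theta(T))\longrightarrow0\qquad\text{for every }T\in\cB.
\]
Taking $T=\Theta^k(z)$ for $k=0,1,\dots$ shows that $\varphi(S_nz)-\varphi(S_n\Theta_m(z))\to0$ for each fixed $m$. By \eqref{eq:CS},
\[
\limsup_n|\varphi(S_nz)|\le\sup_n\|S_n\|\cdot\|\Theta_m(z)\|_2.
\]
Letting $m\to\infty$ proves (2).
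\end{proof}

\begin{prop}\label{prop:key}
Let $\Theta$ be a $G$-channel which measures $a\in M$, and let $\varphi\in S_\tau$ satisfy $\varphi\circ\Theta=\varphi$. Then $a\in M_\varphi$.
\end{prop}

\begin{proof}
Let $\cH$ be the Hilbert space obtained as the Hausdorff completion of $\cB$ for the seminorm
\[
\|T\|_\cH^2=\varphi(T^*T)+\varphi(TT^*).
\]
For $x\in M$, define $\ell_x(T)=\varphi(xT-Tx)$. By \eqref{eq:CS},
\[
|\ell_x(T)|\le\sqrt2\,\|x\|_2\|T\|_\cH.
\]
So $\ell_x=\langle\,\cdot\,,\zeta_x\rangle$ for a unique $\zeta_x\in\cH$, and the map $x\mapsto\zeta_x$ is conjugate-linear and $\|\cdot\|_2$-continuous. We must show that $\zeta_a=0$.

Fix $g\in G$. Every element of $\cB$ has the form $Sg^*$, and
\begin{align*}
\|Sg^*\|_\cH^2&=\varphi(gS^*Sg^*)+\varphi(SS^*),\\
\ell_g(Sg^*)&=\varphi(gSg^*)-\varphi(S).
\end{align*}
The states $\varphi$ and $\varphi(g\cdot g^*)$ are both $\Theta$-invariant. By the first formula and the Kadison--Schwarz inequality, the map $Sg^*\mapsto\Theta(S)g^*$ extends to a contraction $K$ of $\cH$. By the second formula, $\ell_g\circ K=\ell_g$, that is, $K^*\zeta_g=\zeta_g$. A contraction and its adjoint have the same fixed vectors. So $P\zeta_g=\zeta_g$, where $P$ is the orthogonal projection onto the fixed vectors of $K$.

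Let $S\in\cB$ and $S_n=\Theta_n(S)$. Then $\|S_n\|\le\|S\|$ and $\|\Theta(S_n)-S_n\|\le2\|S\|/n$. By the mean ergodic theorem, $S_ng^*\to P(Sg^*)$ in $\cH$. Lemma~\ref{lem:almost} now gives
\[
\ell_a(P(Sg^*))=\lim_n\Bigl(\varphi([a,S_n]g^*)+\varphi(S_n[a,g^*])\Bigr)=0.
\]
Thus $\ell_a\circ P=0$, and in particular $\langle\zeta_g,\zeta_a\rangle=\ell_a(P\zeta_g)=0$.

This holds for every $g\in G$. Since the span of $G$ is $\|\cdot\|_2$-dense in $M$, it follows that $\langle\zeta_x,\zeta_a\rangle=0$ for every $x\in M$. Taking $x=a$ gives $\zeta_a=0$.
\end{proof}

We can now prove Theorem~\ref{thm:A} in a more precise form.

\begin{theorem}\label{thm:precise}
Let $\Rad_G(M)$ be the subalgebra of $M$ generated by all elements that are measured by some $G$-channel. Then $\Rad_G(M)$ is amenable and $G$-invariant, and it contains every amenable $G$-invariant subalgebra of $M$. An element $a\in M$ with $0\le a\le1$ lies in $\Rad_G(M)$ if and only if some $G$-channel measures it.
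\end{theorem}

\begin{proof}
If $\Theta'$ witnesses that $\Theta$ measures $a$, then $g\Theta'(g^*\cdot g)g^*$ witnesses that $\Theta$ measures $gag^*$. So $\Rad_G(M)$ is $G$-invariant. By Lemma~\ref{lem:channel}, it contains every amenable $G$-invariant subalgebra.

Let $a_1,\dots,a_k$ be measured by $G$-channels $\Theta^{(1)},\dots,\Theta^{(k)}$. Then $\Theta=\frac1k\sum_i\Theta^{(i)}$ is a $G$-channel which measures each $a_i/k$. Choose a $\Theta$-invariant state $\varphi\in S_\tau$. By Proposition~\ref{prop:key}, $a_1,\dots,a_k\in M_\varphi$.

The sets $\{\varphi\in S_\tau:a\in M_\varphi\}$, with $a$ ranging over the measured elements, are weak$^*$-closed, and we have just shown that they have the finite intersection property. By compactness, there is $\varphi\in S_\tau$ with $\Rad_G(M)\subseteq M_\varphi$. Hence $\Rad_G(M)$ is amenable. The last assertion follows from Lemma~\ref{lem:channel}, applied to $A=\Rad_G(M)$.
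\end{proof}

\begin{cor}
Let $(N,\tau)$ be a tracial von Neumann algebra.
\begin{enumerate}
\item Let $A,B\subseteq N$ be amenable subalgebras. If the unitaries that normalize both $A$ and $B$ generate an algebra containing $A$ and $B$, then $A\vee B$ is amenable.
\item For every group homomorphism $\pi\colon\Gamma\to\cU(N)$, there is a largest normal subgroup $\Lambda\trianglelefteq\Gamma$ such that $\pi(\Lambda)''$ is amenable.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), let $G$ be the group of unitaries normalizing both $A$ and $B$. Then $A\vee B\subseteq\Rad_G(G'')$. For (2), let $G=\pi(\Gamma)$ and $\Lambda=\pi^{-1}(\Rad_G(G''))$.
\end{proof}

Both hypotheses of Theorem~\ref{thm:A} are needed.

\begin{example}[A type $\mathrm{II}_\infty$ factor]\label{ex:infinite}
Let $\Gamma$ be the free group on two generators, with left and right regular representations $\lambda$ and $r$, and let $M=\BB(\ell^2(\Gamma))\ot L(\Gamma)$. Let $G$ be generated by $\cU(\ell^\infty(\Gamma))\otimes1$ and by the unitaries $\lambda(s)\otimes1$ and $r(s)\otimes\lambda(s)$, $s\in\Gamma$. Put
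\begin{align*}
A&=\bigl((\ell^\infty(\Gamma)\otimes1)\cup\{\lambda(s)\otimes1:s\in\Gamma\}\bigr)'',\\
B&=\bigl((\ell^\infty(\Gamma)\otimes1)\cup\{r(s)\otimes\lambda(s):s\in\Gamma\}\bigr)''.
\end{align*}
The two families of unitaries commute with each other and normalize $\ell^\infty(\Gamma)\otimes1$. So $A$ and $B$ are $G$-invariant. We have $A=\BB(\ell^2(\Gamma))\otimes1$, and $B=wAw^*$ for the unitary $w=\sum_t1_{\{t\}}\otimes\lambda(t^{-1})\in M$. Thus $A$ and $B$ are type I factors, and each is the range of a normal conditional expectation. However, $A\vee B=G''=M$ is not amenable. So $M$ has no largest amenable $G$-invariant subalgebra.
\end{example}

\begin{example}[A group generating an irreducible subfactor]\label{ex:generation}
Let $H$ be a nontrivial countable ICC group, and let $K_1,K_2$ be two copies of $\bigoplus_H\mathbb Z/2\mathbb Z$, on which $H$ acts by shifts. Put $M=L((K_1*K_2)\rtimes H)$ and $G=\lambda(H)$. Every nontrivial element of $(K_1*K_2)\rtimes H$ has infinitely many $H$-conjugates, so $G'\cap M=\mathbb C$. The subalgebras $L(K_1)$ and $L(K_2)$ are abelian and $G$-invariant, but they generate the non-amenable algebra $L(K_1*K_2)$. Again there is no largest amenable $G$-invariant subalgebra.
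\end{example}

\section{Amenable invariant random subalgebras}\label{sec:IRA}

The subalgebras in the support of an IRA need not be normalized by $G$, so Lemma~\ref{lem:channel} does not apply to them. We work instead with the average of their conditional expectations.

\subsection{Equivariant Markov maps}
A \emph{symmetric Markov map} is a normal ucp map $\theta\colon M\to M$ with $\tau(\theta(x)y)=\tau(x\theta(y))$ for all $x,y\in M$. Such a map preserves $\tau$. It determines a Hilbert $M$-bimodule $\cL$ and a unit vector $\xi\in\cL$ such that $M\xi M$ spans a dense subspace and
\[
\langle x\xi y,\xi\rangle=\tau(\theta(x)y),\qquad x,y\in M;
\]
see \cite[Section~13.1.2]{AP}. Write $R_y$ for the right action of $y\in M$ on $\cL$. There are isometries $V,W\colon L^2(M)\to\cL$ given by $V\hat x=x\xi$ and $W\hat y=\xi y$.

Suppose that $\theta$ is \emph{equivariant}, meaning that $\theta(gxg^*)=g\theta(x)g^*$ for $g\in G$ and $x\in M$. Then the formula
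\[
\rho_g(x\xi y)=xg^*\xi gy
\]
preserves inner products. It defines a unitary representation $\rho$ of $G$ on $\cL$ which commutes with both actions of $M$. Put
\[
\cC=\rho(G)'',\qquad\tau_\cC(c)=\langle c\xi,\xi\rangle\quad(c\in\cC).
\]
The state $\tau_\cC$ is faithful, because $\xi$ is cyclic for $\cC'$. It is a trace, because $\tau_\cC(\rho_g)=\tau(\theta(g^*)g)$ is a conjugation-invariant function of $g$.

For $c\in\cC$, the operator $W^*cW$ commutes with the right action of $M$ on $L^2(M)$, so it belongs to $M$. We call the normal ucp map
\[
\sigma\colon\cC\to M,\qquad\sigma(c)=W^*cW,
\]
the \emph{complement} of $\theta$. It satisfies
\begin{equation}\label{eq:sigma}
\langle c\xi y,\xi\rangle=\tau(\sigma(c)y),\qquad\sigma(\rho_g)=\theta(g^*)g.
\end{equation}

\begin{prop}\label{prop:markov}
Let $\theta$ be an equivariant symmetric Markov map. If $\theta$ and its complement $\sigma$ are both extendable, then $\theta(M)\subseteq\Rad_G(M)$.
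\end{prop}

\begin{proof}
We construct a $G$-channel which measures $\theta(y)$ for every $y\in M$ with $0\le y\le1$.

The set $\cC\xi M$ spans a dense subspace of $\cL$, since it contains the vectors $g\xi y=(\rho_g^*\xi)gy$. We may therefore apply Lemma~\ref{lem:extend} to $\cL$ twice, as an $M$-$M$-bimodule and as a $\cC$-$M$-bimodule. We obtain ucp maps
\[
\Psi_1\colon\cB\to\BB(\cL),\qquad\Psi_2\colon\BB(L^2(\cC))\to\BB(\cL),
\]
which extend the actions of $M$ and of $\cC$ respectively, are bimodular over these algebras, and have ranges commuting with all the $R_y$.

Let $I\colon L^2(\cC)\to\cL$ be the isometry $I\hat c=c\xi$, and let $J_\cC$ be the canonical conjugation of $L^2(\cC)$. Define
\begin{align*}
\Phi_1&\colon\cB\to\BB(L^2(\cC)),&\Phi_1(T)&=J_\cC I^*\Psi_1(T)IJ_\cC,\\
\Phi_2&\colon\BB(L^2(\cC))\to\cB,&\Phi_2(T)&=JV^*\Psi_2(T)VJ.
\end{align*}
Both maps are unital and conjugate-linear, and both preserve positive matrices when applied entrywise. Hence $\Theta=\Phi_2\circ\Phi_1$ is a linear ucp map of $\cB$.

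\emph{Equivariance.} Let $g\in G$, and define a unitary $U_g$ of $\cL$ by $U_g\eta=g\eta g^*$. For $c\in\cC$ we have $U_gc\xi=c\rho_g^*\xi$, so $U_gI=IJ_\cC\rho_gJ_\cC$. Also $\Psi_1(gTg^*)=U_g\Psi_1(T)U_g^*$, because $\Psi_1(T)$ commutes with $R_g$. Therefore
\[
\Phi_1(gTg^*)=\rho_g\Phi_1(T)\rho_g^*.
\]
Next, $\rho_g^*V\hat x=xg\xi g^*$, so $\rho_g^*V=R_{g^*}VJg^*J$. Since $\Psi_2(T)$ commutes with $R_{g^*}$,
\[
V^*\Psi_2(\rho_gT\rho_g^*)V=V^*\rho_g\Psi_2(T)\rho_g^*V=(JgJ)\,V^*\Psi_2(T)V\,(Jg^*J).
\]
This says that $\Phi_2(\rho_gT\rho_g^*)=g\Phi_2(T)g^*$. So $\Theta(gTg^*)=g\Theta(T)g^*$.

\emph{The restriction to $M$.} For $x\in M$, the operator $I^*\Psi_1(x)I$ commutes with the left action of $\cC$ on $L^2(\cC)$. Hence $\Phi_1(x)\in\cC$, and $\tau_\cC(\Phi_1(x))=\overline{\tau(x)}$. For $c\in\cC$, the operator $V^*cV$ commutes with the left action of $M$ on $L^2(M)$. Hence $\Phi_2(c)\in M$, and $\tau(\Phi_2(c))=\overline{\tau_\cC(c)}$. Thus $\Theta$ is a $G$-channel.

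\emph{The measured elements.} Let $y\in M$ with $0\le y\le1$, and put
\[
\Theta'(T)=JV^*R_y\Psi_2(\Phi_1(T))VJ.
\]
The operator $R_y$ is a positive contraction commuting with the range of $\Psi_2$. So $\Theta'$ and $\Theta-\Theta'$ are completely positive. For $x,x'\in M$,
\[
\langle V^*R_yV\hat x,\hat x'\rangle=\tau(\theta(x'^*x)y)=\tau(x'^*x\theta(y)).
\]
Thus $V^*R_yV=J\theta(y)J$, and $\Theta'(1)=\theta(y)$. By Theorem~\ref{thm:precise}, $\theta(y)\in\Rad_G(M)$. The elements $y$ with $0\le y\le1$ span $M$, so the proof is complete.
\end{proof}

\subsection{Amenable IRAs and the radical}
From now on $M$ has separable predual. For an IRA $\mu$, define
\[
\theta_\mu(x)=\int_{\SA(M)}\E_A(x)\,d\mu(A),\qquad x\in M.
\]
This is a symmetric Markov map, and it is equivariant because $\mu$ is invariant.

\begin{lemma}\label{lem:barycenter}
Let $\mu$ be an amenable IRA.
\begin{enumerate}
\item The map $\theta_\mu$ is extendable.
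\item If $B\subseteq M$ is a subalgebra and $\theta_\mu(M)\subseteq B$, then $A\subseteq B$ for $\mu$-almost every $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ucp maps $\cB\to M$ form a convex set which is compact in the point-ultraweak topology. Hence so do the extendable maps $M\to M$. The latter set contains $\E_A$ for almost every $A$. By the Hahn--Banach theorem, it contains the barycenter $\theta_\mu$.

(2) If $x\in M$ and $\E_B(x)=0$, then
\[
\int\|\E_A(x)\|_2^2\,d\mu(A)=\tau(x^*\theta_\mu(x))=0.
\]
Apply this to a countable $\|\cdot\|_2$-dense set of such $x$. We get $e_A(1-e_B)=0$ for almost every $A$, and this means that $A\subseteq B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Case} (i). Let $\cL$, $\xi$, $\cC$ and $\sigma$ be associated with $\theta=\theta_\mu$. For $q\in Q$ we have $\theta(q)=q$, and so
\[
\|q\xi-\xi q\|^2=2\|q\|_2^2-2\operatorname{Re}\tau(\theta(q)q^*)=0.
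\]
It follows that $W$ intertwines the left actions of $Q$ on $L^2(M)$ and on $\cL$. As $\cC$ commutes with the left action of $Q$, we get $\sigma(\cC)\subseteq Q'\cap M$. This algebra is amenable, so $\sigma$ is extendable. The conclusion follows from Proposition~\ref{prop:markov} and Lemma~\ref{lem:barycenter}.

\medskip
\emph{Case} (ii). Let $L$ be the von Neumann algebra of the orbit equivalence relation of $G\curvearrowright(\SA(M),\mu)$, with trace $\tau_L$ \cite{FM}. It is amenable. It contains $L^\infty(\mu)$ and a unitary representation $(u_g)_{g\in G}$ implementing the action on $L^\infty(\mu)$. Put $\tilde M=M\ot L$ and $\tilde g=g\otimes u_g$. Identify $M\ot L^\infty(\mu)$ with the bounded measurable $M$-valued functions on $\SA(M)$, and let
\[
P=\{p\in M\ot L^\infty(\mu):\ p(A)\in A\text{ for almost every }A\}.
\]
This is a direct integral of amenable algebras, so it is amenable \cite[Proposition~6.5]{Connes}. Each $\tilde g$ normalizes $P$.

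Let $\tilde G$ be the group generated by $\cU(P)$ and the unitaries $\tilde g$, and let $N=\tilde G''\subseteq\tilde M$. Lemma~\ref{lem:channel}, applied to $P\subseteq N$, gives a $\tilde G$-channel $\Theta_P$ on $\BB(L^2(N))$ with range in $P'$. We transfer it to $\cB$.

Let $I\colon L^2(N)\to L^2(\tilde M)$ be the inclusion, and put $\Phi_1(T)=I^*(T\otimes1)I$ for $T\in\cB$. Then
\[
\Phi_1(gTg^*)=\tilde g\Phi_1(T)\tilde g^*,\qquad\Phi_1(x)=\E_N(x\otimes1)\quad(x\in M).
\]
By Arveson's extension theorem \cite[Theorem~1.2.3]{Arv}, the action of $N$ on $L^2(\tilde M)$ extends to a ucp map $\Psi\colon\BB(L^2(N))\to\BB(L^2(\tilde M))$, which is automatically $N$-bimodular. Let $\chi$ be a hypertrace for $L$ on $\BB(L^2(L))$. The slice map $\id\otimes\chi\colon\BB(L^2(\tilde M))\to\cB$ is the ucp map determined by
\[
\omega\bigl((\id\otimes\chi)(T)\bigr)=\chi\bigl((\omega\otimes\id)(T)\bigr),\qquad\omega\in\cB_*.
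\]
Put $\Phi_2=(\id\otimes\chi)\circ\Psi$. Since $\chi$ is a hypertrace,
\[
\Phi_2(\tilde gT\tilde g^*)=g\Phi_2(T)g^*,\qquad\Phi_2(n)=(\id\otimes\tau_L)(n)\quad(n\in N).
\]
Consequently, $\Theta=\Phi_2\circ\Theta_P\circ\Phi_1$ is a $G$-channel.

Let $y\in M$ with $0\le y\le1$, and define $p\in P$ by $p(A)=\E_A(y)$. The map $\Theta'(T)=\Phi_2\bigl(p\,\Theta_P(\Phi_1(T))\bigr)$ witnesses that $\Theta$ measures $\Phi_2(p)=\theta_\mu(y)$. Hence $\theta_\mu(M)\subseteq\Rad_G(M)$, and Lemma~\ref{lem:barycenter}(2) applies.

\medskip
\emph{Case} (iii). We use the function
\[
\phi(s)=\tau\bigl(\theta_\mu(\lambda(s))\lambda(s)^*\bigr)=\int\|\E_A(\lambda(s))\|_2^2\,d\mu(A),\qquad s\in\Gamma,
\]
which also appears in \cite[Section~2]{AGHJ}. It is conjugation invariant, and $\phi(s^{-1})=\phi(s)$. The argument below is related to the fact that traces on $C_r^*(\Gamma)$ are supported on $\Rad(\Gamma)$ \cite{BKKO}, but it does not use that fact.

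Let $\Delta\colon M\to M\ot M$ be the comultiplication, $\Delta(\lambda(s))=\lambda(s)\otimes\lambda(s)$, and put $\Delta^*=\Delta^{-1}\circ\E_{\Delta(M)}$. The normal ucp map $m=\Delta^*\circ(\theta_\mu\otimes\id)\circ\Delta$ satisfies $m(\lambda(s))=\phi(s)\lambda(s)$. So it is an equivariant symmetric Markov map. By \eqref{eq:sigma}, its complement is scalar-valued, hence extendable.

We check that $m$ is extendable. Conjugation by the unitary $Z=\sum_t1_{\{t\}}\otimes\lambda(t)$ extends $\Delta$ to the homomorphism $T\mapsto Z(T\otimes1)Z^*$ from $\cB$ to $\cB\ot M$. Let $\tilde\theta\colon\cB\to M$ be a ucp extension of $\theta_\mu$, given by Lemma~\ref{lem:barycenter}(1). View the elements of $\cB\ot M$ as the bounded $\Gamma\times\Gamma$ matrices over $\cB$ whose $(s,t)$ entry depends only on $st^{-1}$. Applying $\tilde\theta$ to each entry gives a ucp map $\cB\ot M\to M\ot M$ extending $\theta_\mu\otimes\id$. Composing these two maps with $\Delta^*$ extends $m$.

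By Proposition~\ref{prop:markov}, $\lambda(s)\in\Rad_G(M)$ whenever $\phi(s)\ne0$. The set $\{s\in\Gamma:\lambda(s)\in\Rad_G(M)\}$ is a normal subgroup whose von Neumann algebra is amenable, so it is contained in $\Rad(\Gamma)$. Thus $\phi$ vanishes outside $\Rad(\Gamma)$. For almost every $A$ we then have $\E_A(\lambda(s))=0$ for all $s\notin\Rad(\Gamma)$, that is, $A\subseteq L(\Rad(\Gamma))$. Taking $\mu$ to be the point mass at $\Rad_G(M)$ gives $\Rad_G(M)\subseteq L(\Rad(\Gamma))$. The reverse inclusion holds because $L(\Rad(\Gamma))$ is amenable and $G$-invariant.
\end{proof}

\subsection{Orbit equivalence relations}
In the setting of Corollary~\ref{cor:C}, let $M=L(\cR_\Gamma)$. It is generated by the maximal abelian subalgebra $Q=L^\infty(X,\nu)$ and the unitaries $u_s$, $s\in\Gamma$, which implement the action \cite{FM}. The map $\cS\mapsto L(\cS)$ is an order isomorphism from the subrelations of $\cR_\Gamma$, modulo null sets, onto the subalgebras of $M$ containing $Q$ \cite{Aoi}. Moreover, $L(\cS)$ is amenable if and only if $\cS$ is hyperfinite \cite{CFW}.

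The group $\Gamma$ acts on subrelations by $s\cdot\cS=\{(sx,sy):(x,y)\in\cS\}$, and $L(s\cdot\cS)=u_sL(\cS)u_s^*$. An \emph{invariant random subrelation} is a $\Gamma$-invariant Borel probability measure on the space of subrelations. Here the topology is the one induced from $\SA(M)$, which agrees with the usual one \cite{Zhou}.

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $G$ be the group generated by $\cU(Q)$ and the unitaries $u_s$. Then $G''=M$, and $L(\cS)$ is $G$-invariant exactly when $\cS$ is $\Gamma$-invariant. Since $Q$ is amenable and $G$-invariant, $\Rad_G(M)=L(\cS_0)$ for some subrelation $\cS_0$. By Theorem~\ref{thm:A}, $\cS_0$ is the largest $\Gamma$-invariant hyperfinite subrelation.

The group $\cU(Q)$ normalizes every $L(\cS)$. So an invariant random hyperfinite subrelation defines an amenable IRA of $(M,G)$. It satisfies (i) of Theorem~\ref{thm:B}, because $Q'\cap M=Q$. This proves (1).

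For (2), let $N=\{s\in\Gamma:u_s\in L(\cS_0)\}$. This is a normal subgroup, and a subgroup $H\le\Gamma$ lies in $N$ if and only if $\cR_H\subseteq\cS_0$ up to a null set. In particular, $\cR_N$ is hyperfinite. If $H$ is normal and $\cR_H$ is hyperfinite, then $\cR_H$ is $\Gamma$-invariant, so $H\le N$.

Finally, $\E_{L(\cR_H)}$ acts on $L^2(M)=L^2(\cR_\Gamma)$ as multiplication by the indicator function of $\cR_H$. The set $\{(H,x,y):y\in Hx\}$ is Borel, so the equivariant map $H\mapsto L(\cR_H)$ is Borel by Fubini's theorem. If $H$ is an invariant random subgroup with $\cR_H$ almost surely hyperfinite, then (1) gives $\cR_H\subseteq\cS_0$ almost surely. Hence $H\le N$ almost surely.
\end{proof}

We end with the case that Theorem~\ref{thm:B} leaves open.

\begin{question}
Let $M$ be a tracial von Neumann algebra with separable predual, and let $G\le\cU(M)$ generate $M$. Is every amenable IRA of $(M,G)$ supported on subalgebras of $\Rad_G(M)$?
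\end{question}

By Theorem~\ref{thm:precise} and Lemma~\ref{lem:barycenter}, a positive answer for $\mu$ is equivalent to the existence of a $G$-channel measuring $\theta_\mu(y)$ for all $0\le y\le1$. We have constructed such a channel only under the hypotheses of Theorem~\ref{thm:B}.

\end{document}
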